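\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ls}{\mathcal{L}_{\ast}}
\newcommand{\AG}{\overline{\mathcal{A}/\mathcal{G}}}
\newcommand{\HA}{C^{\ast}(\mathcal{HA})}
\newcommand{\Hm}{\mathcal{H}^{1}}

\begin{document}

\title{The quantum configuration space for rectifiable loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For piecewise analytic loops, the quantum configuration space $\AG$ of loop
quantum gravity is homeomorphic to $Hom(\Ls,G)/Ad$, and hence to
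$Hom_c(\M(\Ls),G)/Ad$, where $\M(\Ls)$ is the compact group associated to the
hoop group $\Ls$. The known extensions of this result reach as far as
piecewise immersed loops. We prove it for all rectifiable loops whose
multiplicity, the number of passages through a point, is essentially bounded.
No differentiability or local injectivity is required. The group $G$ may be
any compact connected Lie group, with the usual abelian constraint if it is
not semisimple. We also show that boundedness cannot be weakened to an
integrability condition. For every non-abelian $G$, the result is false for
loops with multiplicity in $L^p$, $p<\infty$, and it is false for the hoop
group of all $C^\infty$ loops. For semisimple $G$, the Ashtekar--Lewandowski
measure extends to the new configuration space.
\end{abstract}

\section{Introduction}

Loop quantum gravity takes holonomies as its basic configuration variables.
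Its quantum configuration space $\AG$ is the spectrum of the $C^*$-algebra
$\HA$ generated by the Wilson loop functions \cite{AI}. This algebra depends
on a choice that the classical theory does not dictate, namely which curves
are admitted as loops.

For piecewise analytic loops, Ashtekar and Lewandowski \cite{AL} identified
$\AG$ with $Hom(\Ls,G)/Ad$, where $\Ls$ is the hoop group. D\"oring and de
Groote \cite{DG} gave a direct proof for closed connected subgroups
$G\subseteq U(N)$. They put the result into the form
\begin{equation}\label{main}
\AG\simeq Hom(\Ls,G)/Ad\simeq Hom_c(\M(\Ls),G)/Ad ,
\end{equation}
where $\M(\Ls)$ is the Bohr compactification of the discrete group $\Ls$. The
geometric input is the interpolation theorem of \cite{AL}: on finitely many
hoops, every homomorphism agrees with the holonomy of a smooth connection.

Analyticity is not preserved by smooth diffeomorphisms, so it is desirable to
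remove it. Baez and Sawin \cite{BS} treated piecewise smooth immersed paths by
means of webs. For these paths, the first homeomorphism in (\ref{main}) holds
if $G$ is semisimple \cite{LT,F3}. For other groups the smooth connections are
not dense among the homomorphisms \cite{F2}, and their closure was determined
by Abbati and Mani\`a \cite{AM}. Fleischhack \cite{F1,F2} studied all classes
$C^r$. He also admits non-immersed paths, but identifies them only up to
reparametrization and finitely many retracings. Distinct paths can then have
identical holonomies, which by itself rules out density and leaves the
question for the hoop group unanswered. Groups of non-immersed and of
rectifiable loops have been studied in \cite{CP,HL,Tl}. To our knowledge, the
validity of (\ref{main}) has not been decided for them.

We decide it here. The relevant quantity is the multiplicity $n_\gamma(x)$,
the number of times the loop $\gamma$ passes through the point $x$. Finite
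length means $n_\gamma\in L^1$ with respect to one-dimensional Hausdorff
measure. For non-trivial semisimple $G$, in particular for $SU(2)$, our result
reads:
\begin{center}
\emph{(\ref{main}) holds for the loops with $n_\gamma\in L^p$ if and only if
$p=\infty$.}
\end{center}
The same is true for every non-abelian $G$ once the abelian constraint is
imposed. The positive half holds for every subclass of loops, so it contains
the analytic and immersed cases. It also covers Lipschitz arcs, loops of
finite length running through infinitely many circles attached at one point,
and loops of bounded multiplicity that are injective on no interval. The
negative half comes from a $C^\infty$ loop whose holonomy is close to $1$ for
all connections, although homomorphisms can send it to any element of $[G,G]$.

The paper is arranged as follows. Section 2 describes rectifiable hoops by
words in free groups. In section 3 we prove the interpolation theorem for
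bounded multiplicity (Theorem \ref{interp}) and deduce the homeomorphism
(Theorem \ref{homeo}). Section 4 contains the converse (Theorem \ref{sharp}).
Invariant measures are the subject of section 5, and section 6 names two
remaining questions.

\section{Rectifiable hoops and their words}

In this section we collect the facts on rectifiable paths that will replace
the use of finite graphs. Corollary \ref{words} and Lemma \ref{reduced} are
versions of results of Hambly and Lyons \cite{HL} and, for $C^1$ paths, of
Tlas \cite{Tl}. We include proofs because the tools are needed again later.

Let $\Sigma$ be a connected smooth manifold of dimension at least $2$ with
base point $\ast$, embedded as a closed submanifold of some $\mathbb R^d$. Let
$G\subseteq U(N)$ be a closed connected subgroup with Lie algebra
$\mathfrak g$ and commutator subgroup $G'$. We work in the trivial bundle (see
Remark \ref{bundle}), so $\A$ is the space of smooth $\mathfrak g$-valued
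$1$-forms on $\Sigma$. Such forms extend to $\mathbb R^d$.

A \emph{path} is a continuous curve of finite length, defined on a compact
interval and parametrized by arc length. The product $\alpha\beta$ runs
through $\alpha$ first. The holonomy $H(\gamma,A)$ is the final value of the
solution of $\dot h=hA(\dot\gamma)$ that starts at $1$. We use the standard
continuity property of such equations (\cite{FV}, ch.~3): if curves $\gamma_n$
of bounded length in $\mathbb R^d$ converge uniformly to $\gamma$ in some
parametrization, then $H(\gamma_n,A)\to H(\gamma,A)$.

Put $n_\gamma(x):=\#\gamma^{-1}(x)$. The length of $\gamma$ equals
$\int n_\gamma\,d\Hm$, where $\Hm$ is Hausdorff measure (\cite{Fe}, 2.10.13).

\begin{definition}
A path is \textbf{thin} if its holonomy is $1$ for all smooth
$U(n)$-connections and all $n$. Paths $\alpha,\beta$ with the same endpoints
are \textbf{equivalent} if $\alpha\beta^{-1}$ is thin. A \textbf{path class}
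$\C$ is a set of paths that joins any two points of $\Sigma$ and is closed
under subpaths, inverses and products. Its \textbf{hoop group} $\Ls=\Ls(\C)$
consists of the equivalence classes of its loops at $\ast$. For
$1\le p\le\infty$, let $\R^p$ be the path class of all $\gamma$ with
$n_\gamma\in L^p(\Hm)$.
\end{definition}

Thin paths are closed, as the connections $i\,df$ show. A finite product of
injective paths lies in $\R^\infty$. Hence $\R^\infty$ contains the piecewise
analytic paths and the piecewise $C^1$ immersions.

Consider a finite family of paths. We call a coordinate hyperplane
$\{x_i=c\}$ \emph{admissible} if the paths meet it at only finitely many times
and it contains none of their endpoints. The length formula, applied to
$x_i\circ\gamma$, shows that this holds for almost every $c$.

\begin{definition}
A \textbf{gate} is a point $y$ together with an admissible hyperplane
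$\{x_i=c\}$ through $y$. A path $\gamma$ \textbf{crosses} the gate at an
interior time $t$ if $\gamma(t)=y$ and $x_i\circ\gamma-c$ changes sign at $t$.
The crossing has sign $+1$ if the change is upwards and $-1$ otherwise. A
\textbf{gate set} $S$ is a finite set of gates at distinct points. The
\textbf{word} $w_S(\gamma)$ is the product, in the free group on $S$, of the
letters $y^{\pm1}$ given by the successive crossings.
\end{definition}

\begin{lemma}\label{realize}
Let $S$ be a gate set for a finite family of paths and let $g\in G^S$. There
is an $A\in\A$ with $H(\gamma,A)=w_S(\gamma)(g)$ for every path $\gamma$ of
the family.
\end{lemma}

\begin{proof}
Let $K$ be the union of the images. Around the gates choose disjoint closed
balls $B_y$ that contain no endpoint and no point of $K\cap\{x_i=c\}$ other
than $y$. Let $\chi_y$ be smooth, supported in $B_y$, and equal to $1$ on a
smaller open ball $B'_y$ around $y$. By compactness there is an $\eta>0$ with
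\[
K\cap B_y\cap\{|x_i-c|\le\eta\}\subseteq B'_y .
\]
Let $f_y$ be a smooth function of $x_i$ that is $0$ for $x_i\le c-\eta/2$ and
$1$ for $x_i\ge c+\eta/2$. Choose $X_y\in\mathfrak g$ with $\exp X_y=g_y$ and
put
\[
A:=\sum_y X_y\,\chi_y\,df_y .
\]
Consider a maximal time interval on which $\gamma$ lies in
$B'_y\cap\{|x_i-c|<\eta\}$. At both of its ends $|x_i-c|=\eta$. On it
$A(\dot\gamma)=X_y\frac{d}{dt}(f_y\circ\gamma)$. Its holonomy is therefore
$g_y^k$, where $k$ is the sum of the signs of the crossings of $y$ in this
interval. Only finitely many such intervals reach $|x_i-c|\le\eta/2$, and
outside these $A(\dot\gamma)=0$.
\end{proof}

\begin{lemma}\label{grid}
Let $\ell$ be a path, and let a null set of coordinate hyperplanes be
forbidden. There are gate sets $\Lambda_n$, consisting of all points of $\ell$
on a cubical grid of mesh $1/n$ without forbidden hyperplanes, with the
following property. If, along a subsequence, $s_n\to s$, $t_n\to t$ and
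$w_{\Lambda_n}(\ell|_{[s_n,t_n]})=1$, then $\ell|_{[s,t]}$ is thin.
\end{lemma}

\begin{proof}
Let $L$ be the length of $\ell$. For $b\in[0,1/n)^d$ consider the hyperplanes
$x_i\in b_i+\frac1n\mathbb Z$. For almost every $b$ they are admissible and
not forbidden, and no point of $\ell$ lies on two of them. The last assertion
holds because the projections of $\ell$ to the coordinate $2$-planes have area
zero. The mean over $b$ of the number of times at which $\ell$ meets the grid
is at most $ndL$. So we can choose a $b$ with these properties for which this
number is at most $ndL$.

Join the centres of the cubes successively visited by $\ell|_{[s_n,t_n]}$.
The resulting polygons have length at most $dL$ and, suitably parametrized,
converge uniformly to $\ell|_{[s,t]}$. A letter $y$ corresponds to a step
between the two cubes adjacent to $y$, and $y^{-1}$ to the opposite step. If
the word is trivial, the polygon thus reduces to a point by cancelling
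retraced steps, and all its holonomies are $1$. The claim follows by
continuity.
\end{proof}

\begin{corollary}\label{words}
A path is thin if and only if its word is trivial for all of its gate sets.
If $G$ is non-abelian, this holds if and only if its holonomy is $1$ for all
$A\in\A$.
\end{corollary}

\begin{proof}
A non-abelian $G$ contains $SU(2)$ or $SO(3)$, hence free groups of every
finite rank. By Lemma \ref{realize}, trivial $G$-holonomies force trivial
words. By Lemma \ref{grid}, trivial words force thinness.
\end{proof}

So for non-abelian $G$, the group $\Ls$ is the group of loops modulo equality
of $G$-holonomies, as in \cite{AL,DG}. We call a path \emph{reduced} if none
of its non-constant subpaths is thin.

\begin{lemma}\label{reduced}
\begin{enumerate}
\item[(a)] Every path $\gamma$ is equivalent to a reduced path $\gamma'$ with
$n_{\gamma'}\le n_\gamma$, each subpath of which is equivalent to a subpath
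of $\gamma$.
\item[(b)] Equivalent reduced paths are equal.
\item[(c)] If reduced paths $\alpha,\beta$ start at the same point and have no
common non-constant initial segment, then $\alpha^{-1}\beta$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the closed subsets $D$ of the domain that contain both endpoints
and are such that $\gamma$ is thin on each complementary interval. A
complementary interval of the intersection of a chain of such sets is a limit
of complementary intervals of its members. So Zorn's lemma gives a minimal
$D$.

Let $\gamma_D$ agree with $\gamma$ on $D$ and be constant on each
complementary interval. Modify a solution $h$ of the holonomy equation in the
same way. The modified functions are Lipschitz, with the original derivatives
almost everywhere on $D$, so they again satisfy the equation. Hence $\gamma_D$
and $\gamma$ have the same holonomies between any two times in $D$. If
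$\gamma$ is thin between $s,t\in D$, then $D\cap(s,t)=\emptyset$ by
minimality, and $\gamma_D$ is constant on $[s,t]$. Let $\gamma'$ be the arc
length parametrization of $\gamma_D$.

(b) Let $\alpha,\beta$ be reduced and equivalent. We may assume both are
non-constant. Parametrize the thin path $\ell=\alpha^{-1}\beta$ on $[-a,b]$,
with the junction at $0$. Call $s\in[-a,0]$ a partner of $u\in[0,b]$ if
$\ell|_{[s,u]}$ is thin. The set of $u$ having a partner is closed. We show
that it is dense.

Any subinterval of $[0,b]$ contains times $t'<t$ at which some coordinate
$x_i\circ\ell$ takes different values. Let $c$ lie strictly between these
values. Take the $\Lambda_n$ of Lemma \ref{grid} and grid hyperplanes
$\{x_i=c_n\}$ with $c_n\to c$. Since $w_{\Lambda_n}(\ell)=1$, the crossings
can be matched in pairs $y,y^{-1}$ such that the word between the members of
each pair is trivial. For large $n$, the signs of the crossings of
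$\{x_i=c_n\}$ during $(t',t)$ add up to $\pm1$. So one of them, at time $u_n$,
is matched with a time $s_n\notin(t',t)$. Pass to limits $u,s$ along a
subsequence. Then $u\in(t',t)$, because $x_i(\ell(u))=c$, whereas
$s\notin(t',t)$. By Lemma \ref{grid}, $\ell$ is thin between $s$ and $u$. As
$\beta$ is reduced, $s<0$.

Thus every $u$ has a partner $s(u)$. Since $\alpha$ and $\beta$ are reduced,
the partner is unique and $u\mapsto s(u)$ is injective. This map has a closed
graph, so it is continuous. Moreover $s(0)=0$, $s(b)=-a$ and
$\beta(u)=\alpha(-s(u))$. Both paths are parametrized by arc length, so
$\alpha=\beta$.

(c) A non-constant thin subpath would contain the junction in its interior. It
would give equivalent initial segments of $\alpha$ and $\beta$, which are
equal by (b).
\end{proof}

\section{The spectrum of $\HA$ for loops of bounded multiplicity}

We now turn to the interpolation theorem for $\R^\infty$. The proof has two
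parts. First, finitely many paths are cut into pieces that can be told apart,
one after the other, by germs. Such systems of pieces are a variant of
Fleischhack's hyphs, and the idea of altering a generalized connection at a
germ is also taken from \cite{F1}. Second, these alterations are realized by
smooth connections. As for webs \cite{BS,LT,F3}, this uses semisimplicity and
a pattern repeated on smaller and smaller scales. In our situation, however,
the image of a path need not contain any arc that is open in it, and a point
may be visited infinitely often. Both parts therefore need new arguments. The
hypothesis has an algebraic precedent in Zastrow's theorem \cite{Z} that the
words of bounded multiplicity in the Hawaiian earring group form a free group.

A \emph{germ} is a class of non-constant reduced paths, two paths being
identified if they share a non-constant initial segment. A \emph{side} of a
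reduced path $\gamma$ is a pair $\sigma=(t,\epsilon)$, $\epsilon=\pm1$, such
that
\[
\gamma_\sigma(s):=\gamma(t+\epsilon s)
\]
is defined for small $s\ge0$. Let $[\sigma]$ be the germ of $\gamma_\sigma$.
Sides are ordered by $t$, with $(t,-1)$ before $(t,+1)$.

We regard a finite family of non-constant reduced paths in $\R^\infty$ as one
map $\gamma:J\to\Sigma$, where $J$ is a disjoint union of compact intervals.
The letter $m$ denotes an integer with $n_\gamma\le m$ almost everywhere.

\begin{definition}
Reduced paths $e_1,\dots,e_r\in\R^\infty$ form a \textbf{triangular system} if
there are germs $\omega_1,\dots,\omega_r$ such that $\omega_j$ is the germ of
exactly one side of $e_j$ and of no side of $e_l$ for $l>j$.
\end{definition}

\begin{lemma}\label{triangular}
The paths of a family $\gamma:J\to\Sigma$ as above can be cut into finitely
many pieces which, up to inversion and repetition, are the members of a
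triangular system.
\end{lemma}

\begin{proof}
Topologize the set of sides by taking the sets of sides of closed subintervals
as a basis. This space is compact. Indeed, in any open cover, two members
suffice for all sides near a given time, and $J$ is compact. The basic sets
are also closed.

A \emph{tower} of height $k$ consists of $k$ non-degenerate closed intervals
with disjoint interiors, its \emph{levels}, which carry the same path up to
inversion. Let $\kappa(\sigma)$ be the number of sides with germ $[\sigma]$.
Any $k$ sides with the same germ lie in the levels of a tower of height $k$.
The common image has positive $\Hm$-measure, so $\kappa\le m$. Every side in a
tower of height $k$ has $\kappa\ge k$. Hence the sets
$Z_k:=\{\kappa\le k\}$ are closed.

We remove pieces from $J$ in stages $k=1,\dots,m$. The remainder $R$ is always
a finite union of closed intervals. Suppose that at the start of stage $k$ it
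has no side in $Z_{k-1}$, which is true for $k=1$. By compactness, the sides
of $R$ in $Z_k$ are covered by finitely many towers of height $k$. We treat
these one at a time.

Cut all levels of the given tower at corresponding points, so that each new
level either lies in the current $R$ or has interior disjoint from it. This
gives finitely many subtowers of height $k$. Consider in turn each subtower
that has a level in $R$ and contains a side $\sigma\in Z_k$. The germ
$[\sigma]$ occurs once in each level and, since $\kappa(\sigma)\le k$, nowhere
else. With the next unused index $j$, let $e_j$ be the path carried by the
levels and put $\omega_j:=[\sigma]$. Remove from $R$ those levels that lie in
it. The germ $\omega_j$ then no longer occurs in $R$, hence in no later $e_l$.

When all towers have been treated, $R$ has no side in $Z_k$. After stage $m$,
nothing is left.
\end{proof}

Let $u$ be a $G$-valued function on the set of germs with $u(\omega)=1$ for
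all but finitely many $\omega$. For a reduced path $\alpha\in\R^\infty$ define
\begin{equation}\label{phiu}
\varphi_u(\alpha):=\prod_{\sigma=(t,\epsilon)}u([\sigma])^{\epsilon},
\end{equation}
the ordered product over the sides of $\alpha$. Only finitely many factors
differ from $1$, because $\kappa$ is bounded. For a triangular system,
\begin{equation}\label{solve}
\varphi_u(e_j)=a_j\,u(\omega_j)^{\pm1}\,b_j ,
\end{equation}
where $a_j,b_j$ do not involve $u(\omega_1),\dots,u(\omega_j)$. Solving for
$j=r,\dots,1$, we can give the $\varphi_u(e_j)$ arbitrary values.

The next three lemmas serve to realize $\varphi_u$ by a smooth connection. The
first belongs to the circle of picture-hanging problems \cite{DD}, where a
related lower bound is due to Fulek and Avvakumov.

\begin{lemma}\label{letters}
Let $w\ne1$ be a word in a free group in which each letter occurs at most $m$
times, counting both signs. There is a set of at most $m!$ letters such that
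$w$ remains non-trivial when all other letters are deleted.
\end{lemma}

\begin{proof}
We may take $w$ reduced. For $m=1$ keep any one letter. For $m>1$ we may
assume, by induction, that some letter occurs $m$ times. Among these letters
choose one, $a$, whose first and last occurrences are closest. Write
\[
w=w_0\,a^{\pm1}w_1\,a^{\pm1}\cdots w_{m-1}\,a^{\pm1}w_m .
\]
By the choice of $a$, no letter occurs $m$ times in any of
$w_1,\dots,w_{m-1}$. Keep $a$ and, for each non-empty one of these words, at
most $(m-1)!$ letters on which it stays non-trivial. Keeping further letters
cannot make it trivial. An empty $w_i$ with $0<i<m$ stands between equal
powers of $a$. So no $a$ cancels after the deletion. We have kept at most
$1+(m-1)(m-1)!\le m!$ letters.
\end{proof}

For a family $\gamma:J\to\Sigma$ as above, we now use only admissible
hyperplanes on which $n_\gamma\le m$ everywhere. This excludes a null set of
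hyperplanes, and it ensures that each gate is crossed at most $m$ times. For a
side $\sigma=(t,\epsilon)$, let $I_\sigma(\delta)$ be the open interval
between $t$ and $t+\epsilon\delta$, oriented away from $t$.

\begin{definition}
A \textbf{probe} at $x\in\Sigma$ is a sequence of gate sets $S_n$, each
numbered $1,\dots,k$, whose points differ from $x$ and tend to $x$, with the
following property. There are a finite set $E$ of sides, words $v_\sigma$
($\sigma\in E$) in the free group $F_k$, and numbers $\delta_n\to0$, such that
all crossings of $S_n$ lie in the intervals $I_\sigma(\delta_n)$,
$\sigma\in E$, and the word along $I_\sigma(\delta_n)$ is $v_\sigma$. We put
$v_\sigma:=1$ for $\sigma\notin E$.
\end{definition}

For every side $\sigma$ and every sufficiently small $\delta$ we then have
\begin{equation}\label{stable}
w_{S_n}(\gamma_\sigma|_{[0,\delta]})=v_\sigma\quad\text{for all large }n.
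\end{equation}
In particular $v_\sigma$ depends only on $\omega=[\sigma]$, and we also write
$v_\omega$.

Every sequence of gate sets of bounded size, whose points differ from $x$ and
tend to $x$, has a subsequence that is a probe. Indeed, the number of
crossings is bounded. We may therefore assume that their number, letters and
signs, in temporal order, do not depend on $n$, and that each crossing time
converges. The limit lies in $\gamma^{-1}(x)$, so it differs from all crossing
times. Along a further subsequence it is approached from a fixed side.

\begin{lemma}\label{probes}
For every side $\sigma$ there is a probe with $v_\sigma\ne1$. If
$\sigma,\sigma'$ have different germs starting at the same point, there is a
probe with $v_\sigma\ne v_{\sigma'}$.
\end{lemma}

\begin{proof}
Let $x$ be the starting point. For small $\delta$ put
\[
\ell_\delta:=\gamma_\sigma|_{[0,\delta]}\qquad\text{or}\qquad
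\ell_\delta:=(\gamma_{\sigma'}|_{[0,\delta]})^{-1}\gamma_\sigma|_{[0,\delta]},
\]
according to the case. This path is reduced, in the second case by Lemma
\ref{reduced}(c). Let $\nu(\delta)$ be the largest number of times that
$\ell_\delta$ crosses a single gate not located at $x$. The function $\nu$ is
monotone with values in $\{1,\dots,m\}$. So it has a constant value $\nu_0$ on
some interval $(0,\delta_0]$.

Fix $\delta\le\delta_0$ and a gate $a$, not at $x$, that $\ell_\delta$ crosses
$\nu_0$ times. By maximality, $\ell_{\delta_0}$ has no further crossing of
$a$. The $\nu_0-1$ subpaths between consecutive crossings of $a$ are not thin.
By Lemma \ref{grid}, they all have non-trivial words for a sufficiently fine
grid of allowed hyperplanes avoiding $a$ and $x$. By Lemma \ref{letters}, at
most $(m-1)\,m!$ gates of this grid suffice to keep these words non-trivial.
Let $S(\delta)$ consist of these gates and $a$.

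For $\delta\le\delta'\le\delta_0$ we obtain
\[
w_{S(\delta)}(\ell_{\delta'})
=w_0\,a^{\pm1}w_1\cdots w_{\nu_0-1}\,a^{\pm1}w_{\nu_0}\ne1,
\]
since no $w_i$ contains $a$ and the inner ones are non-trivial. The points of
$S(\delta)$ lie on $\ell_\delta$, hence within distance $\delta$ of $x$. Let
$\delta\to0$ and extract a probe. Applying (\ref{stable}) with a small fixed
$\delta'$ gives $v_\sigma\ne1$ in the first case and
$v_{\sigma'}^{-1}v_\sigma\ne1$ in the second.
\end{proof}

A probe generally affects other germs besides the desired one. The next lemma,
which combines a Goursat argument with a standard rank argument, removes these
effects.

\begin{lemma}\label{group}
Let $G$ be semisimple, $\Omega$ a finite set and $\omega_0\in\Omega$. Let
finitely many tuples of words $v=(v_\omega)_{\omega\in\Omega}$ be given.
Assume that $v_{\omega_0}\ne1$ for some tuple, and that for each
$\omega\ne\omega_0$ some tuple has $v_\omega\ne v_{\omega_0}$. Let
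$\Gamma\subseteq G^\Omega$ be the set of finite products of values
$(v_\omega(g))_\omega$ of these tuples. Then $\Gamma$ contains every element
of $G^\Omega$ that is $1$ outside $\omega_0$.
\end{lemma}

\begin{proof}
As $G$ is the product of its connected simple normal subgroups, we may assume
that $\mathfrak g$ is simple. The closure $Q$ of $\Gamma$ is a closed
subsemigroup of a compact group, hence a group. It is connected and invariant
under simultaneous conjugation by $G$. Let $\mathfrak q$ be its Lie algebra.
Each projection $\pi_\omega(\mathfrak q)$ is an ideal of $\mathfrak g$, so it
is $0$ or $\mathfrak g$. Hence $\mathfrak q$ has trivial centre and is
semisimple.

Since $G$ contains free groups, distinct words define distinct maps on $G$. So
$\pi_{\omega_0}$ is onto. It maps one simple ideal $\mathfrak s$ of
$\mathfrak q$ isomorphically to $\mathfrak g$ and annihilates the others.
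Suppose $\pi_\omega(\mathfrak s)\ne0$. Then $\pi_\omega$ has the same kernel,
so $\pi_\omega=\psi\circ\pi_{\omega_0}$ on $\mathfrak q$ for an automorphism
$\psi$ of $\mathfrak g$. Invariance under conjugation gives
$\psi[X,Y]=[X,\psi Y]$. Comparison with $\psi[X,Y]=[\psi X,\psi Y]$ shows
$\psi=\mathrm{id}$. Thus $\pi_\omega=\pi_{\omega_0}$ on $Q$, and the
hypothesis forces $\omega=\omega_0$. Therefore $\mathfrak s$ is the summand of
$\mathfrak g^\Omega$ at $\omega_0$, and $Q$ contains the corresponding factor.

It remains to show that $\Gamma=Q$. Let $f:Y\to Q$ be the product of the given
tuples with independent arguments, so that $Y$ is a power of $G$. Extend $f$
multiplicatively to $\bigsqcup_nY^n$. Its image is then $\Gamma$. Let
$W_\xi\subseteq\mathfrak q$ be the image of $df\,f^{-1}$ at $\xi$. We have
\[
W_{(\xi,\eta)}=W_\xi+Ad(f(\xi))W_\eta .
\]
Choose $\xi$ such that $W:=W_\xi$ has maximal dimension. For every $\eta$, the
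space $W_{(\xi,\eta,\xi)}$ contains both $W$ and $Ad(f(\xi)f(\eta))W$, so
these two coincide. By density, $W$ is an ideal. Now
$W_{(\eta,\xi)}=W_\eta+W$ shows that $W_\eta\subseteq W$ for all $\eta$.

The ideal $W$ belongs to a closed normal subgroup, because $\mathfrak q$ is
semisimple. Modulo this subgroup, $f$ has zero derivative and is therefore
equal to $1$. Hence $W=\mathfrak q$, and $\Gamma$ contains a non-empty open
subset $U$ of $Q$. For any $z\in Q$, the set $zU^{-1}$ meets the dense set
$\Gamma$. So $z\in\Gamma U\subseteq\Gamma$.
\end{proof}

\begin{proposition}\label{insert}
Let $G$ be semisimple and let $e_1,\dots,e_r\in\R^\infty$ be non-constant
reduced paths. For every $u$ as in (\ref{phiu}) there is an $A\in\A$ with
$H(e_j,A)=\varphi_u(e_j)$ for all $j$.
\end{proposition}

\begin{proof}
We use probes for the family $e_1,\dots,e_r$. Let $\omega_0$ be a germ
occurring in this family. Choose a probe with $v_{\omega_0}\ne1$. It is
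non-trivial at only finitely many other germs, all starting at the same point.
For each of these, $\omega$, choose a probe with $v_\omega\ne v_{\omega_0}$.
Let $\Omega$ be the finite set of germs at which one of the chosen probes is
non-trivial. Any germ that has newly appeared is separated from $\omega_0$ by
the first probe. So Lemma \ref{group} applies. It yields a product of values
of probes that equals $u(\omega_0)$ at $\omega_0$ and $1$ at all other germs.

We do this for each occurring germ with $u(\omega_0)\ne1$ and multiply. This
gives probes with words $v^1,\dots,v^M$, possibly repeated, and arguments
$g^1,\dots,g^M$, such that
\[
v^1_\sigma(g^1)\cdots v^M_\sigma(g^M)=u([\sigma])
\quad\text{for every side }\sigma .
\]
Let $E$ be the union of their finite sets of sides. Choose $\delta$ such that
the intervals $I_\sigma(\delta)$, $\sigma\in E$, are disjoint and contained in
$J$.

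For $l=M,\dots,1$, select a gate set $S^l$ from the $l$-th probe. We take it
so far out in the sequence that its points differ from all points already
selected, that its crossings lie in the intervals $I_\sigma(\delta)$, and that
in each of these oriented intervals they precede all crossings already
selected. Let $S$ be the union of the $S^l$, and assign the values $g^l$ to
$S^l$.

The word along $I_\sigma(\delta)$ then has the value $u([\sigma])$, and there
are no other crossings. The path runs through $I_\sigma(\delta)$ backwards
exactly when $\epsilon=-1$. So $w_S(e_j)$ has the value $\varphi_u(e_j)$, and
Lemma \ref{realize} provides $A$.
\end{proof}

If $G$ is not semisimple, holonomies obey a constraint familiar from the
immersed case \cite{F2,AM}. Define
\[
Hom_0(\Ls,G):=\Big\{\varphi\in Hom(\Ls,G)\ \Big|\ \varphi(\alpha)\in G'
\text{ if }\int_\alpha\theta=0\text{ for all real $1$-forms }\theta\Big\}.
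\]
This set is compact in the product topology. It contains all holonomy maps,
since modulo $G'$ a holonomy is the exponential of a line integral. For
semisimple $G$ it is all of $Hom(\Ls,G)$.

\begin{theorem}\label{interp}
(Interpolation theorem for bounded multiplicity.) Let $\C\subseteq\R^\infty$
be a path class and $\varphi\in Hom_0(\Ls(\C),G)$. For any hoops
$\alpha_1,\dots,\alpha_n\in\Ls(\C)$ there is a smooth connection $A$ with
\[
H(\alpha_i,A)=\varphi(\alpha_i),\qquad i=1,\dots,n.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{reduced}(a) and \ref{triangular}, the $\alpha_i$ are words in a
triangular system $e_1,\dots,e_r$ whose members are equivalent to paths in
$\C$. Choose paths $c_x\in\C$ from $\ast$ to $x$, with $c_\ast$ constant. If
$e_j$ runs from $x$ to $y$, put $\hat e_j:=c_xe_jc_y^{-1}\in\Ls(\C)$. Each
$\alpha_i$ is the same word in the $\hat e_j$ as in the $e_j$. So it suffices
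to achieve $H(e_j,A)=\varphi(\hat e_j)$ for all $j$.

We first solve these equations modulo $G'$, using a form $A_0$ with values in
the centre of $\mathfrak g$. This centre is the Lie algebra of the torus
$G/G'$, and we may treat one circle factor at a time. Let $z_j\in U(1)$ be the
component of $\varphi(\hat e_j)$ in this factor. Let $V\subseteq\mathbb R^r$
be the space of all vectors $(\int_{e_j}\theta)_j$. We need $z\in\exp(iV)$.

By the area formula,
\[
\int_{e_j}\theta=\int k_j\,\theta(\tau)\,d\Hm ,
\]
where $\tau$ is a measurable unit tangent field on the union of the images and
the $k_j$ are integer-valued. A vector $\lambda$ is thus orthogonal to $V$ if
and only if $\sum_j\lambda_jk_j=0$ almost everywhere. Hence $V$ is spanned by
integer vectors, and $\exp(iV)$ is a closed subgroup of $U(1)^r$ with
annihilator $V^\perp\cap\mathbb Z^r$.

Let $\lambda$ belong to this annihilator. Taking exact forms $\theta$ shows
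that the chain $\sum_j\lambda_je_j$ has no boundary. The contributions of the
$c_x$ to line integrals over $\prod_j\hat e_j^{\lambda_j}$ therefore cancel,
and all these integrals vanish. Since $\varphi\in Hom_0$, we get
$\prod_jz_j^{\lambda_j}=1$. By duality $z\in\exp(iV)$, so $A_0$ exists.

The elements $H(e_j,A_0)^{-1}\varphi(\hat e_j)$ lie in the compact connected
semisimple group $G'$. By (\ref{solve}) and Proposition \ref{insert}, they are
the holonomies along the $e_j$ of a $G'$-connection $A_1$. As $A_0$ is
central, $A:=A_0+A_1$ has the required holonomies.
\end{proof}

Let $\HA$ be the $C^*$-algebra of functions on $\A$ generated by
\[
T_\alpha(A):=\tfrac1N\,tr\,H(\alpha,A),\qquad\alpha\in\Ls(\C),
\]
and let $\AG$ be its spectrum. As in \cite{DG}, $Ad$ denotes unitary
equivalence of homomorphisms. The passage to the spectrum is known
\cite{AM,DG} and works for any path class.

\begin{lemma}\label{spectrum}
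Let $X$ be the closure of the set of holonomy maps in $Hom(\Ls,G)$. The
formula $\tau_\varphi(T_\alpha)=\frac1N\,tr\,\varphi(\alpha)$ defines a
homeomorphism $X/Ad\to\AG$.
\end{lemma}

\begin{proof}
Polynomials in the $T_\alpha$ extend continuously to the compact space $X$
with the same supremum norm. So $\HA$ is a unital $C^*$-subalgebra of $C(X)$.
Two finite-dimensional unitary representations have the same character exactly
when they are unitarily equivalent. Hence this subalgebra consists of
continuous functions on the compact space $X/Ad$ and separates its points. By
the Stone--Weierstrass theorem it equals $C(X/Ad)$.
\end{proof}

For $\C\subseteq\R^\infty$, Theorem \ref{interp} gives $X=Hom_0(\Ls,G)$.
Moreover, every homomorphism $\Ls\to G$ extends uniquely to a continuous
homomorphism on $\M(\Ls)$. As in \cite{DG}, we give $Hom_c(\M(\Ls),G)$ the
topology transported by this bijection. We have arrived at

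\begin{theorem}\label{homeo}
For every path class $\C\subseteq\R^\infty$ and every closed connected
$G\subseteq U(N)$, the map $\varphi\mapsto\tau_\varphi$ induces a
homeomorphism
\[
Hom_0(\Ls,G)/Ad\longrightarrow\AG .
\]
If $G$ is semisimple, then
$\AG\simeq Hom(\Ls,G)/Ad\simeq Hom_c(\M(\Ls),G)/Ad$.
\end{theorem}

The theorem of \cite{AL,DG} is the case of piecewise analytic paths. Such a
loop lies in a finite graph. If all its line integrals vanish, it is a product
of commutators, so $Hom_0=Hom$ for every $G$. Taking piecewise immersed paths
gives the setting of \cite{LT,F2,AM}.

\begin{remark}\label{bundle}
The results hold for any principal $G$-bundle. The union of finitely many
rectifiable paths is compact and has covering dimension at most $1$. Since $G$
is connected, the bundle is trivial over this union and hence over a
neighbourhood of it. A connection constructed there can be glued to any
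connection outside without changing the holonomies in question.
\end{remark}

\section{Loops of unbounded multiplicity}

In this section we show that Theorem \ref{homeo} fails when the bound on the
multiplicity is relaxed. We use two results on the free group $F_2$.

\begin{itemize}
\item (Thom \cite{Th}, Corollary 1.2.) For all $N$ and $\varepsilon>0$ there
is a word $v\ne1$ in $F_2$ with $\|v(g,h)-1\|\le\varepsilon$ for all
$g,h\in U(N)$, in the operator norm.
\item (Duncan and Howie \cite{DH}.) If $v\ne1$ in $F_2$, $k\ge1$, and $v^k$ is
a product of $c$ commutators, then $c\ge k/2$.
\end{itemize}

Infinite products of words with growing commutator length are a classical
device in the homology of the Hawaiian earring. We form such a product from
Thom's words.

\begin{proposition}\label{loop}
Let $\varepsilon>0$ and let $\Phi:\mathbb N\to[0,\infty)$ be any function.
There is a loop $\gamma$ at $\ast$ with the following properties.
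\begin{enumerate}
\item[(a)] It has a $C^\infty$ parametrization, and $\Phi(n_\gamma)$ is
$\Hm$-integrable over its image.
\item[(b)] $\|H(\gamma,A)-1\|\le\varepsilon$ for all $A\in\A$.
\item[(c)] For every $g\in G'$ there is a homomorphism
$\varphi:\Ls(\R^1)\to G'$ with $\varphi(\gamma)=g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose words $v_n\ne1$ with $\|v_n(g,h)-1\|\le\varepsilon2^{-n}/n$ on
$U(N)^2$. In a coordinate $2$-plane of a chart centred at $\ast$, consider the
circles in the upper half-plane that touch the first axis at $\ast$. Let $a_n$
and $b_n$ be those of radii $r_n$ and $r_n/2$, where $r_{n+1}<r_n/2$. Any two
of them meet only at $\ast$. Put
\[
\gamma:=v_1(a_1,b_1)\;v_2(a_2,b_2)^2\;v_3(a_3,b_3)^3\cdots .
\]

(a) Parametrize the $n$-th factor on $[1-2^{1-n},1-2^{-n}]$ as $r_n$ times a
smooth loop that does not depend on the radii and is constant near both ends.
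For small $r_n$, its derivatives up to order $n$ are bounded by $2^{-n}$. Then
$\gamma$ is $C^\infty$ on $[0,1]$. On $(a_n\cup b_n)\setminus\{\ast\}$ the
multiplicity is at most $n$ times the length of the word $v_n$. So for small
$r_n$ this set contributes at most $2^{-n}$ to the integral of
$\Phi(n_\gamma)$.

(b) The holonomy of $\gamma$ is the limit of the partial products. For
unitaries, $\|gh-1\|\le\|g-1\|+\|h-1\|$. Hence
\[
\|H(\gamma,A)-1\|\le\sum_{n\ge1}n\cdot\varepsilon2^{-n}/n=\varepsilon .
\]

(c) We claim that $\gamma$ has infinite order in the abelianization of
$\Ls(\R^1)$. Suppose that
\[
\gamma^k=[\alpha_1,\beta_1]\cdots[\alpha_c,\beta_c]
\]
with $k\ge1$ and rectifiable loops $\alpha_j,\beta_j$. Fix $n$. Almost every
coordinate hyperplane is admissible for these finitely many loops. So we can
choose gates $y$ on $a_n$ and $z$ on $b_n$, away from $\ast$, with hyperplanes
transversal to the circles at these points. For $S=\{y,z\}$,
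\[
w_S(\gamma)=v_n(y^{\pm1},z^{\pm1})^n .
\]
By Corollary \ref{words}, the assumed relation holds for the words as well.
Thus the $nk$-th power of a non-trivial element of $F_2$ is a product of $c$
commutators, and $c\ge nk/2$. This is false for large $n$, which proves the
claim.

Since $\mathbb R$ is divisible, there is a homomorphism
$\lambda:\Ls(\R^1)\to\mathbb R$ with $\lambda(\gamma)=1$. Write $g=\exp X$
with $X$ in the Lie algebra of $G'$, and put
$\varphi(\alpha):=\exp(\lambda(\alpha)X)$.
\end{proof}

\begin{theorem}\label{sharp}
Let $G$ be non-abelian. Let $\C$ be $\R^p$ with $1\le p<\infty$, or the class
of paths having a piecewise $C^k$ parametrization, $1\le k\le\infty$. Then
there is a $\varphi\in Hom_0(\Ls,G)$ for which
$T_\alpha\mapsto\frac1N\,tr\,\varphi(\alpha)$ does not extend to a character
of $\HA$. In particular, Theorems \ref{interp} and \ref{homeo} hold for $\R^p$
if and only if $p=\infty$.
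\end{theorem}

\begin{proof}
Choose $g\in G'$ with $g\ne1$, and choose
$0<\varepsilon<|\frac1N\,tr\,g-1|$. With $\Phi(k)=e^k$, the loop $\gamma$ of
Proposition \ref{loop} lies in all the classes named. Restrict the
homomorphism of part (c) to $\Ls(\C)$. It has values in $G'$, so it belongs to
$Hom_0$. By part (b), every character $\tau$ of $\HA$ satisfies
\[
|\tau(T_\gamma)-1|\le\|T_\gamma-1\|_\infty\le\varepsilon .
\]
Hence $\tau(T_\gamma)\ne\frac1N\,tr\,\varphi(\gamma)$.
\end{proof}

For $G=SU(2)$ we may take $g=-1$. Then $T_\gamma\ge1-\varepsilon$ on all of
$\AG$, while $\frac12\,tr\,\varphi(\gamma)=-1$. Since $\Phi$ is arbitrary, no
other integrability condition on the multiplicity excludes such loops.

\section{Invariant measures}

We finally check that the two Hilbert spaces considered in \cite{DG} remain
available. Let $\C=\R^\infty$ and let $G$ be semisimple. Smooth
diffeomorphisms of $\Sigma$ are locally bi-Lipschitz, so they preserve
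$\R^\infty$. They also preserve thinness, and therefore map triangular systems
to triangular systems. Let $\mathcal P$ be the groupoid of equivalence classes
of paths in $\R^\infty$. The following extends the constructions of
\cite{AL,BS,F1}.

\begin{proposition}
There is a unique Radon probability measure $\mu$ on the compact space
$Hom(\mathcal P,G)$ under which the values on each triangular system are
independent and Haar distributed. It has full support and is invariant under
smooth diffeomorphisms.
\end{proposition}

\begin{proof}
By Lemma \ref{reduced}, each element of $\mathcal P$ has a unique reduced
representative. So (\ref{phiu}) defines a map $\varphi_u$ on $\mathcal P$. It
respects inversion and the subdivision of reduced paths. Write composable
reduced paths as $\alpha=\alpha'\rho^{-1}$ and $\beta=\rho\beta'$, with $\rho$
as long as possible. Then $\alpha'\beta'$ is reduced by Lemma
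\ref{reduced}(c), and
\[
\varphi_u(\alpha\beta)=\varphi_u(\alpha')\varphi_u(\beta')
=\varphi_u(\alpha)\varphi_u(\beta).
\]

For a finite set $\Omega$ of germs, let $\mu_\Omega$ be the image of Haar
measure on $G^\Omega$ under $u\mapsto\varphi_u$. Suppose $\Omega$ contains the
germs $\omega_j$ of a triangular system. Then (\ref{solve}) shows that the
$\varphi_u(e_j)$ are independent and Haar distributed. So any weak-$*$ cluster
point $\mu$ of the net $(\mu_\Omega)$ has the required property.

By Lemma \ref{triangular}, every continuous function of the values on finitely
many paths is a continuous function of the values on a triangular system.
These functions are dense, which gives uniqueness. Likewise, every non-empty
open set contains the preimage of a non-empty open subset of some $G^r$, which
gives full support. Invariance follows from uniqueness.
\end{proof}

Restriction from $\mathcal P$ to $\Ls$ is onto, as the paths $c_x$ show. By
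Theorem \ref{homeo}, $\mu$ thus induces a diffeomorphism invariant measure of
full support on $\AG$. The edges of an analytic graph form a triangular
system, so on analytic Wilson loop functions this measure agrees with that of
\cite{AL}.

For $L_2(\M(\Ls))$, the argument of \cite{DG} applies. A smooth diffeomorphism
$\phi$, together with a path in $\R^\infty$ from $\ast$ to $\phi(\ast)$,
defines an automorphism of $\Ls$. This extends to a continuous automorphism of
the compact group $\M(\Ls)$, which preserves the normalized Haar measure.

\section{Outlook}

For the classes of Theorem \ref{sharp}, Lemma \ref{spectrum} still identifies
$\AG$ with a closed subset of $Hom(\Ls,G)/Ad$. Its elements satisfy
\[
\|\varphi(\alpha)-1\|\le\sup_{A\in\A}\|H(\alpha,A)-1\|
\qquad\text{for all }\alpha\in\Ls,
\]
and section 4 shows that this is a real restriction. We do not know an
intrinsic description of this subset. It is also natural to ask, in view of
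\cite{Z} and Lemma \ref{triangular}, whether $\Ls(\R^\infty)$ is a free group.
In that case $Hom(\Ls,G)$ would be a product of copies of $G$.

\end{document}
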